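\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\CT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\bigtriangleup}
\newcommand{\ind}{\mathbf 1}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A short construction of minimal models]{A short construction of minimal models for actions of amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Frej and Huczek that a free action of a countably infinite amenable group on a compact, metrizable, zero-dimensional space is Borel$^*$ isomorphic to a minimal action. A variant of one lemma extends the theorem to all countably infinite groups.
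\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
The Jewett--Krieger theorem provides a strictly ergodic model for a single ergodic system. One may instead start from a topological system and ask for a minimal one which models all of its invariant measures at once and carries no others. Downarowicz \cite{D} found such models for aperiodic zero-dimensional systems, Frej and Kwa\'snicka \cite{FK} for free actions of $\Z^d$, and Frej and Huczek \cite{FH} for free actions of amenable groups. Minimal models for arbitrary countable groups are built in \cite{W,Z,HZ}, but there the model may carry additional invariant measures.

We keep the general plan of \cite{D,FK,FH}: blocks are pasted at sparse markers, the erased data survive in further rows, and the Borel--Cantelli lemma gives a limit. In \cite{FH} each new block is pasted over the output of the earlier codes. Its domain must therefore be fitted, at every occurrence, to the earlier modifications, which is the task of the enlarging algorithm of that paper.

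Here the order is reversed. The new code acts first, and the older codes act afterwards, only where their input still looks like the original system. Modifications then cannot pile up, and each step needs only one marker set and one block of a fixed shape. The shape is chosen to nearly minimize perimeter, which makes its boundary sparse in all large F\o lner windows. We need no Banach densities, tilings or ergodic theorems.

Some further ideas have been used before. Zucker \cite{Z} also repeats the data in infinitely many rows and bounds the modified set by counting disjoint translates of a marker set. The use of an inverse limit of maps close to the identity is reminiscent of Brown's approximation theorem \cite{B}. Our shapes are a discrete version of the minimizing hulls of geometric measure theory (see \cite{HI}).

\subsection{Basic notions}
Throughout, $G=\{g_1,g_2,\dots\}$ is a countably infinite group with neutral element $e$. Until Section \ref{sec:beyond} it is \emph{amenable}: it has a \emph{F\o lner sequence}, that is, a sequence of nonempty finite sets $F$ along which $|sF\sd F|/|F|\to0$ for each $s\in G$. Since $G$ is infinite, $|F|\to\infty$ along such a sequence.

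A \emph{system} $(X,G)$ is an action of $G$ by homeomorphisms on a nonempty compact metrizable space. It is \emph{free} if no $g\neq e$ has a fixed point, and \emph{minimal} if all orbits are dense. We write $\PP_G(X)$ for the weak* compact set of invariant Borel probability measures, which is nonempty by amenability. A Borel set is \emph{full} if all these measures give it mass $1$.

\begin{defn}\label{def:iso}
A \emph{Borel$^*$ isomorphism} from $(X,G)$ to $(Y,G)$ is an equivariant Borel bijection $\Phi\colon\tilde X\to\tilde Y$ between full invariant subsets of $X$ and $Y$ for which the affine map $\Phi^*(\mu)=\mu\circ\Phi^{-1}$ is a homeomorphism of $\PP_G(X)$ onto $\PP_G(Y)$.
\end{defn}

\begin{thm}[Frej and Huczek \cite{FH}]\label{main}
Every free action of a countably infinite amenable group $G$ on a compact, metrizable, zero-dimensional space $X$ is Borel$^*$ isomorphic to a minimal action of $G$ on a compact, metrizable, zero-dimensional space $Y$.
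\end{thm}

That $G$ is infinite is implicit in \cite{FH}; for a finite group the statement fails as soon as $X$ has two orbits.

\subsection{The array representation}
Let $\Lambda$ be the space $X$ regarded as an alphabet, and let $G$ act on $\Omega=\Lambda^G$ by $(gz)(h)=z(hg)$. The map $x\mapsto(hx)_{h\in G}$ is an equivariant embedding, and from now on we identify $X$ with its image in $\Omega$.

An \emph{array} is an element $y=(y_1,y_2,\dots)$ of $\Omega^\N=\Lambda^{\N\times G}$, and $y_k$ is its $k$th \emph{row}. The group acts on all rows simultaneously. The spaces $\Omega$ and $\Omega^\N$ are compact, metrizable and zero-dimensional. Each has countably many clopen subsets, and membership in a clopen set depends on finitely many coordinates. A \emph{block code} is a continuous equivariant map $\Theta\colon\Omega\to\Omega$ such that $(\Theta z)(e)$ depends on finitely many coordinates of $z$.

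\subsection{Shapes with sparse boundary}
We say that a set $T\subset G$ \emph{cuts} a set $A\subset G$ if $A$ meets both $T$ and $G\setminus T$. In the next lemma it is essential that $m$ does not depend on $T$.

\begin{lem}\label{shapes}
There is a family $\CT$ of finite subsets of $G$, closed under right translations, such that:
\begin{enumerate}
\item every finite subset of $G$ is contained in a member of $\CT$;
\item for every finite $L\ni e$ and every $\eps>0$ there is a finitely supported probability measure $m$ on $G$ with
\[
m\{f\in G: T\text{ cuts }Lf\}\leq\eps\qquad\text{for all }T\in\CT.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix weights $w(s)>0$, $s\in G$, with sum $1$. The \emph{perimeter} of a finite set $A$ is
\[
P(A)=\sum_{s\in G}w(s)\,\bigl|\{g:A\text{ cuts }\{g,sg\}\}\bigr|=\sum_{s\in G}w(s)\,|sA\sd A|.
\]
It is invariant under right translations. A pair is cut by at least as many of the sets $A,B$ as of the sets $A\cap B$, $A\cup B$, so
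\[
P(A\cap B)+P(A\cup B)\leq P(A)+P(B).
\]
Let $\CT$ consist of the finite sets $T$ such that $P(T\cap F)\leq P(F)+1$ for all finite $F$. This family is closed under right translations.

(1) Among the finite supersets of a given finite set choose $T$ with perimeter within $1$ of the infimum. For finite $F$ we have $P(T)\leq P(T\cup F)+1$, and the last display gives $P(T\cap F)\leq P(F)+1$.

(2) Let $F$ be finite and $T\in\CT$. If $f\in F$ and $T$ cuts $Lf$, then $T$ cuts $\{f,sf\}$ for some $s\in L$. This pair is cut by $F$ if $sf\notin F$, and by $T\cap F$ otherwise. Hence the number of such $f$ is at most
\[
\frac{P(F)+P(T\cap F)}{\min_L w}\leq\frac{2P(F)+1}{\min_L w}.
\]
Along a F\o lner sequence $|F|\to\infty$, and $P(F)/|F|\to0$ by dominated convergence. Take for $m$ the uniform measure on a sufficiently late term of the sequence.
\end{proof}

\subsection{Marker lemma}
The following lemma is standard (cf.\ \cite{FH,H}).

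\begin{lem}\label{marker}
Let $D\subset G$ be finite and nonempty, and let $M\subset\Omega$ be an open set containing $X$. There is a clopen set $V\subset M$ such that the sets $dV$, $d\in D$, are pairwise disjoint and $X\subset GV$.
\end{lem}

\begin{proof}
Put $S=D^{-1}D$. By freeness and compactness, $X$ is covered by clopen sets $U_1,\dots,U_n\subset M$ with $sU_i\cap U_i=\emptyset$ for $s\in S\setminus\{e\}$. Define successively $U_i'=U_i\setminus S(U_1'\cup\dots\cup U_{i-1}')$, and let $V=\bigcup_iU_i'$. Each $U_i$ lies in $SV$. Since $S=S^{-1}$, we have $sV\cap V=\emptyset$ for $s\in S\setminus\{e\}$, which is the required disjointness.
\end{proof}

\section{The model}\label{sec:model}

We will define block codes $\Theta_1,\Theta_2,\dots$. The first $k-1$ of them determine the continuous equivariant map $\Phi_k\colon\Omega\to\Omega^\N$ given by
\[
\Phi_k(z)=(\Theta_1\Theta_2\cdots\Theta_{k-1}z,\ \Theta_2\cdots\Theta_{k-1}z,\ \dots,\ \Theta_{k-1}z,\ z,\ z,\ \dots).
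\]
Thus row $k$ and all later rows equal $z$. Let $Q_k=\{1,\dots,k\}\times\{g_1,\dots,g_k\}$ and $E_0=\emptyset$. Fix a metric on $\Omega$ and a sequence $(O_k)$ in which each clopen subset of $\Omega^\N$ appears infinitely often.

\smallskip
STEP $k$ ($k\geq1$). The earlier steps have provided $\Phi_k$, $E_{k-1}$, and the sets $N_j,L_j,F_j$ for $j<k$.

\emph{(a) The block.} Choose a finite set $E_k\supset E_{k-1}\cup\{g_k\}$ such that $\Phi_k(z)|_{Q_k}$ depends only on $z|_{E_k}$, and choose $T_k\in\CT$ containing $E_k$. Pick $p_k\in X$, with $\Phi_k(p_k)\in O_k$ if this is possible.

\emph{(b) The markers.} Choose a finite set $D_k$ which contains $T_k$ and all the sets $(L_jF_j)^{-1}T_k$, $j<k$, and has at least $2^k|E_k||T_k|$ elements. Each $N_j$ is a neighborhood of the invariant set $X$. Hence Lemma \ref{marker} gives a clopen set $V_k$ such that the sets $dV_k$, $d\in D_k$, are pairwise disjoint, $X\subset GV_k$, and
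\begin{equation}\label{near}
F_jD_kV_k\subset N_j\qquad\text{for all }j<k.
\end{equation}

\emph{(c) The code.} The \emph{patches} of $z\in\Omega$ are the sets $T_kc$ with $cz\in V_k$. They are pairwise disjoint, because $tc=t'c'$ gives $tcz\in tV_k\cap t'V_k$, whence $t=t'$ and $c=c'$. Put
\[
(\Theta_kz)(g)=\begin{cases}
p_k(t)&\text{if }g=tc,\text{ where }t\in T_k\text{ and }cz\in V_k,\\
z(g)&\text{if $g$ lies in no patch.}
\end{cases}
\]
This rule is equivariant and $V_k$ is clopen, so $\Theta_k$ is a block code. On a patch $T_kc$ the configuration $\Theta_kz$ agrees with the point $c^{-1}p_k$ of $X$.

\emph{(d) The test.} Choose a clopen set $N_k$ with $X\subset N_k\subset GV_k$, all of whose points are within $1/k$ of $X$. Let $L_k\ni e$ be a finite set of coordinates which determines membership in $N_k$. Lemma \ref{shapes}, applied to $L_k$ and $2^{-k}$, gives a measure $m_k$ with finite support $F_k$. Put
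\[
K_k=\bigl\{z\in\Omega: m_k\{f: fz\notin N_k\}\leq2^{-k}\bigr\}.
\]
This is a closed set containing $X$. It consists of the configurations which look like $X$ around most points of $F_k$. The step is complete.

\begin{lem}\label{props}
For every $k$ the following hold.
\begin{enumerate}
\item If an array $y$ satisfies $y_j=\Theta_jy_{j+1}$ for all $j<k$, and $y_k$ agrees with $z\in\Omega$ on $E_k$, then $y$ agrees with $\Phi_k(z)$ on $Q_k$.
\item The set $B_k=\{z\in\Omega:(\Theta_kz)|_{E_k}\neq z|_{E_k}\}$ has measure at most $2^{-k}$ for every measure in $\PP_G(\Omega)$.
\item $\Theta_k(K_j)\subset K_j$ for all $j<k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first $k$ rows of $y$ are those of $\Phi_k(y_k)$, so this follows from the choice of $E_k$.

(2) If $z\in B_k$, then a patch of $z$ meets $E_k$, that is, $z\in E_k^{-1}T_kV_k$. The set $V_k$ has $|D_k|$ disjoint translates, so the measure of $B_k$ is at most $|E_k||T_k|/|D_k|\leq2^{-k}$.

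(3) Let $z\in K_j$. Whether $fz\in N_j$ depends only on $z|_{L_jf}$, so $\Theta_kz\in K_j$ if no patch meets $L_jF_j$. Suppose that a patch $T_kc$ meets $L_jF_j$. Then $c^{-1}\in D_k$ and $z\in c^{-1}V_k$. By the disjointness in (b), no other patch meets $L_jF_j$. By \eqref{near}, $fz\in N_j$ for \emph{every} $f\in F_j$.

Now take $f\in F_j$ such that $T_kc$ does not cut $L_jf$. On $L_jf$ the configuration $\Theta_kz$ agrees either with $z$ or with $c^{-1}p_k\in X$, and in both cases $f\Theta_kz\in N_j$. Since $T_kc\in\CT$, the remaining $f$ form a set of $m_j$-measure at most $2^{-j}$. Thus $\Theta_kz\in K_j$.
\end{proof}

Let $\tilde X$ be the set of those $x\in X$ for which the limit
\[
\Phi(x)=\lim_{k\to\infty}\Phi_k(x)
\]
exists and its rows converge to $x$. Put $\tilde Y=\Phi(\tilde X)$, and let $Y$ be the closure of $\tilde Y$ in $\Omega^\N$. These three sets are invariant, and $Y$ is compact, metrizable and zero-dimensional. Every $y\in Y$ satisfies
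\begin{equation}\label{rows}
y_k=\Theta_ky_{k+1}\quad\text{and}\quad y_{k+1}\in K_k\qquad\text{for all }k.
\end{equation}
Indeed, for fixed $k$ both conditions are closed, and by Lemma \ref{props}(3) they hold for $\Phi_n(x)$ whenever $x\in X$ and $n>k$.

\section{The isomorphism}

\begin{prop}\label{iso}
The map $\Phi\colon\tilde X\to\tilde Y$ is a Borel$^*$ isomorphism from $(X,G)$ to $(Y,G)$.
\end{prop}

\begin{proof}
An array $y$ belongs to $\tilde Y$ exactly when $x=\lim_ky_k$ exists, lies in $X$, and satisfies $\Phi_k(x)\to y$. Hence $\tilde X$ and $\tilde Y$ are Borel sets, and $\Phi$ is an equivariant Borel bijection between them with the Borel inverse $y\mapsto\lim_ky_k$.

\emph{The set $\tilde X$ is full.} Let $\mu\in\PP_G(X)$. By Lemma \ref{props}(2), all $x\in X$ outside a set of measure at most $2^{1-n}$ avoid $\bigcup_{k\geq n}B_k$. For such $x$ and $k\geq n$, Lemma \ref{props}(1) shows that $\Phi_{k+1}(x)$ agrees with $\Phi_k(x)$ on $Q_k$. So $\Phi(x)$ exists and agrees with $\Phi_k(x)$ on $Q_k$ for all $k\geq n$. In particular, its $k$th row agrees with $x$ at $g_1,\dots,g_k$, and $x\in\tilde X$. As $n$ is arbitrary, $\mu(\tilde X)=1$. It also follows that $Y$ is nonempty.

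\emph{The map $\Phi^*$ is continuous.} Let $O\subset\Omega^\N$ be clopen. For large $n$ it depends only on the coordinates in $Q_n$, and then the previous paragraph gives
\[
\bigl|\mu(\Phi^{-1}O)-\mu(\Phi_n^{-1}O)\bigr|\leq2^{1-n}\qquad\text{for all }\mu\in\PP_G(X).
\]
The sets $\Phi_n^{-1}O$ are clopen, so $\mu\mapsto\mu(\Phi^{-1}O)$ is a uniform limit of continuous functions. In a zero-dimensional space this suffices for weak* continuity.

\emph{The set $\tilde Y$ is full.} Let $\nu\in\PP_G(Y)$. The distribution of each row belongs to $\PP_G(\Omega)$, so $\nu\{y:y_{k+1}\in B_k\}\leq2^{-k}$. By invariance and \eqref{rows},
\[
\nu\{y:y_{k+1}\notin N_k\}=\int m_k\{f:fy_{k+1}\notin N_k\}\,d\nu(y)\leq2^{-k}.
\]
By the Borel--Cantelli lemma, almost every $y$ satisfies $y_{k+1}\in N_k\setminus B_k$ for all large $k$. For such $y$ and $k$, the rows $y_k=\Theta_ky_{k+1}$ and $y_{k+1}$ agree on $E_k$. The sets $E_k$ increase to $G$, so $x=\lim_ky_k$ exists and agrees with $y_k$ on $E_k$ for large $k$. Moreover $x\in X$, because $y_{k+1}$ is within $1/k$ of $X$. By Lemma \ref{props}(1), $y$ agrees with $\Phi_k(x)$ on $Q_k$ for large $k$. Hence $y\in\tilde Y$.

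As both sets are full, $\Phi^*$ is a bijection of $\PP_G(X)$ onto $\PP_G(Y)$. It is continuous and these spaces are compact, so it is a homeomorphism.
\end{proof}

\section{Minimality}\label{sec:min}

\begin{prop}\label{min}
The system $(Y,G)$ is minimal.
\end{prop}

\begin{proof}
Let $y\in Y$, and let $O\subset\Omega^\N$ be a clopen set which meets $Y$. Then $\Phi(x)\in O$ for some $x\in\tilde X$. Take $k$ with $O_k=O$, so large that $\Phi_k(x)\in O$ and that $O$ depends only on the coordinates in $Q_k$. By the choice in (a), $\Phi_k(p_k)\in O$.

Since $y_{k+1}\in K_k$, the orbit of $y_{k+1}$ meets $N_k\subset GV_k$. So $cy_{k+1}\in V_k$ for some $c\in G$, and $cy_k=\Theta_k(cy_{k+1})$ agrees with $p_k$ on $T_k\supset E_k$. By Lemma \ref{props}(1), $cy$ agrees with $\Phi_k(p_k)$ on $Q_k$. Therefore $cy\in O$, and the orbit of $y$ is dense in $Y$.
\end{proof}

Propositions \ref{iso} and \ref{min} prove Theorem \ref{main}.

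\section{A remark on non-amenable groups}\label{sec:beyond}

This section is not needed for Theorem \ref{main}. It records an extension for which we know of no earlier reference.

\begin{thm}
Theorem \ref{main} holds for every countably infinite group.
\end{thm}

\begin{proof}
If $\PP_G(X)$ is empty, the identity map on any minimal subsystem of $X$ satisfies Definition \ref{def:iso}. Otherwise, the proof above uses amenability only in Lemma \ref{shapes}. So it remains to prove that lemma for non-amenable $G$.

Take a symmetric, strictly positive probability vector $w$ on $G$, and put $Ru(g)=\sum_sw(s)u(sg)$. Kesten's theorem \cite{K} says that, for non-amenable $G$, this operator has norm less than $1$ on $\ell^2(G)$. Fix $\lambda$ with $\|R\|<\lambda<1$. The function $h=\sum_{n\geq0}\lambda^{-n}R^n\ind_{\{e\}}$ is strictly positive, belongs to $\ell^2(G)$, and satisfies $Rh\leq\lambda h$. Let $\CT$ consist of the finite sets
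\[
T=\{g:h(ga)\geq t\},\qquad a\in G,\ t>0.
\]
This family is closed under right translations and has property (1) of the lemma.

For such a $T$ put $u(g)=\min\{h(ga)/t,1\}$ and $\Delta=u-Ru$. Then $\Delta\geq0$ everywhere, and outside $T$ we have $\Delta\geq(1-\lambda)u\geq(1-\lambda)Ru$. Let $A=\{f:T\text{ cuts }Lf\}$. For $f\in A$ there are $s,s'\in L$ with $sf\notin T$ and $u(s'f)=1$, so
\[
R\Delta(f)\geq w(s)\Delta(sf)\geq(1-\lambda)\,w(s)\,w(s's^{-1})\geq\gamma,
\]
where $\gamma>0$ does not depend on $T$ or $f$. Thus $\gamma\ind_A\leq Ru-R^2u$. Applying $R^i$, evaluating at $e$ and summing over $0\leq i<n$, we get $\gamma\sum_{i<n}w^{*i}(A)\leq1$, where $w^{*i}$ is the $i$th convolution power. Let $m$ be the measure $\frac1n\sum_{i<n}w^{*i}$ conditioned on a finite set of mass at least $\frac12$. Then $m(A)\leq2/(\gamma n)$ for all $T\in\CT$, which gives (2) when $n$ is large.
\end{proof}

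\end{document}
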